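\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Defin}{Definition}
\newtheorem{rema}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\av}{{\rm Avg}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Indecomposable measure-preserving bi-Lipschitz maps]{Measure-preserving bi-Lipschitz maps do not factor into maps of smaller distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the measure-preserving case of the factorization problem for bi-Lipschitz maps, negatively and in every dimension $d\geq 2$. For each $L>1$ there is a measure-preserving $L$-bi-Lipschitz homeomorphism of $\R^d$, smooth outside one point, which is not a finite composition of measure-preserving maps with constants smaller than $L$. The group of measure-preserving bi-Lipschitz maps is therefore generated by no bounded set and is not locally connected. We also construct measure-preserving $C^1$ diffeomorphisms, arbitrarily close to the identity, which are not the flow of any divergence-free Lipschitz vector field.
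\end{abstract}
\maketitle

Let $d\geq 2$. For a bi-Lipschitz homeomorphism $\phi$ of $\R^d$ put
$$L(\phi):=\sup_{x\neq y}\ \max\left(\frac{|\phi(x)-\phi(y)|}{|x-y|},\frac{|x-y|}{|\phi(x)-\phi(y)|}\right),$$
and let $\GG$ be the group of those $\phi$ which preserve the Lebesgue measure. We give $\GG$ the pseudo-distance $\log L(\phi\circ\psi^{-1})$. Bernicot and Keraani \cite{BK}, who use a constant comparable to $L(\phi)$, proved that
$$\|f\circ\phi\|_{\rm BMO}\lesssim (1+\log L(\phi))\,\|f\|_{\rm BMO},\qquad \phi\in\GG,$$
in analogy with an estimate of Vishik \cite{V} in $B^0_{\infty,1}$. They apply this to the flow of a divergence-free vector field $u$. The time-one map $\phi$ of such a flow belongs to $\GG$ and satisfies
\begin{equation}\label{eq:gronwall}
\log L(\phi)\leq V(u):=\int_0^1\|\nabla u(t)\|_{L^\infty}\,dt .
\end{equation}

A flow is an accumulation of small deformations, and the logarithm in these estimates measures their total size. Is every element of $\GG$ made in this way? More precisely, is it a finite composition of elements of $\GG$ with constants close to $1$? And does \eqref{eq:gronwall} have a converse, at least near the identity? We show that both answers are negative. For the first question, the constant cannot be lowered at all.

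\begin{Theo}\label{thm:main}
For every $d\geq2$ and $L>1$ there exists $U\in\GG$ with $L(U)\leq L$, equal to the identity outside the unit ball and smooth outside the origin, with the following property: whenever
$$U=h_1\circ\cdots\circ h_n,\qquad h_1,\dots,h_n\in\GG,$$
at least one factor satisfies $L(h_i)\geq L$.
\end{Theo}

\begin{Coro}\label{cor}
No bounded subset of $\GG$ generates $\GG$. Every ball centered at the identity meets uncountably many connected components of $\GG$.
\end{Coro}

\begin{Theo}\label{thm:flow}
Let $d\geq 2$ and $\delta>0$. Consider measure-preserving diffeomorphisms $\phi$ of $\R^d$ which are the identity outside the unit ball and satisfy $\|D\phi-I\|_{L^\infty}\leq\delta$.
\begin{enumerate}
\item For every $V>0$ there is such a $\phi$, of class $C^\infty$, which is not the time-one map of any divergence-free field $u$ with $V(u)\leq V$.
\item There is such a $\phi$, of class $C^1$, which is not the time-one map of any divergence-free field $u\in L^1([0,1];{\rm Lip}(\R^d))$.
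\end{enumerate}
\end{Theo}

Incompressibility is the only obstruction in Theorem \ref{thm:flow}. Indeed, if $\delta<1$, then $(1-t)x+t\phi(x)$ is the flow of a compressible field with $V(u)\leq\delta/(1-\delta)$.

Without the constraint on the measure, the first question is the well-known factorization problem for bi-Lipschitz maps; see \cite[p.~184]{AIM} and \cite[Conjecture 1.1]{FM}. Freedman and He \cite{FH} showed that the logarithmic spirals need unexpectedly many factors, and the sharp number was studied in \cite{GM,AIPS}. These spirals preserve the area and do factor in $\GG$. Factorizations were obtained by Fletcher and Markovic \cite{FM} for $C^1$ diffeomorphisms of spheres and by Fletcher and Vellis \cite{FV} for certain multitwists. David, Romney and Schul \cite{DRS} factor an arbitrary bi-Lipschitz embedding of a cube outside a set of small measure. In the opposite direction, McMillan \cite{McMi} has recently found indecomposable quasiconformal maps of manifolds. We know of no earlier obstruction to factorization in $\GG$. Our proof uses in an essential way that the factors preserve the measure (see however Remark \ref{rem}), and it does not decide the problem for arbitrary bi-Lipschitz factors.

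The map $U$ contains small copies of essentially all smooth measure-preserving deformations with constant less than $L$. We prove that composing with $h\in\GG$, $L(h)<L$, cannot destroy this property. To do so we look for the places where $h$ stretches the most. The stretching is inherited by thin tubes parallel to the stretched direction. Because the measure is preserved, it is also inherited, to first order, by certain thin layers transverse to this direction. The idea of refining a construction along an almost maximally stretched segment is due to Burago and Kleiner \cite{BuK} and McMullen \cite{McMu}, and that of deducing differentiability from an extremal directional derivative is found in Preiss \cite{P}. We localize measure-preserving shears by flows, as M\"uller and \v{S}ver\'ak do in \cite{MS}. All the arguments needed are given below.

\section{A geometric lemma and a universal map}

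We write $\|\cdot\|$ for the operator norm and $b\otimes\nu$ for the matrix of $x\mapsto(\nu\cdot x)b$. The divergence of a matrix field is taken row by row, so that the divergence of an antisymmetric field is divergence-free. The support of a diffeomorphism $q$ is the closure of $\{q\neq\id\}$.

\begin{Defin}
A \emph{class} is a bounded, connected, relatively open set $\KK\subset SL_d(\R)$ which contains $I$ and whose nonempty \emph{fibers}
$$\KK(\tau,p):=\{F\in\KK:\ F\tau=p\},\qquad\tau\neq0,$$
are connected. The pair $(\tau,p)$ is a \emph{column} of $\KK$ if its fiber is nonempty. A \emph{pattern} with base $F$ is a map $P=F\circ q$, where $q$ is a smooth measure-preserving diffeomorphism with compact support and $DP(x)\in\KK$ for all $x$.
\end{Defin}

Patterns can be perturbed as follows. If $F\circ q$ is a pattern and $(\tau_n,p_n)\to(\tau,F\tau)$, then there are $F_n\to F$ in $SL_d(\R)$ with $F_n\tau_n=p_n$, and $F_n\circ q$ is a pattern for large $n$. In particular the columns form an open set.

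The first lemma allows us to change the derivative near a point. It also allows us to change it along a whole segment, provided the derivative in the direction of the segment is kept.

\begin{Lemm}\label{lem:geom}
Let $\KK$ be a class and $F_0,F_1\in\KK$. Let $S$ be a point or, if $F_0\tau=F_1\tau$, a closed segment parallel to $\tau$. For every neighborhood $O$ of $S$ there is a smooth measure-preserving diffeomorphism $q$ such that
\begin{itemize}
\item $q$ has compact support in $O$ and fixes every point of $S$;
\item $q$ is affine near $S$, with linear part $F_0^{-1}F_1$;
\item $F_0Dq$ takes its values in a compact set $\KK_0\subset\KK$ which does not depend on the position or the length of $S$, nor on $O$.
\end{itemize}
\end{Lemm}

\begin{proof}
We may assume $0\in S$. Suppose first that $F_1=F_0e^X$, where $X$ is small and traceless, and $X\tau=0$ in the case of a segment. We can write $X=\sum t_i\,b_i\otimes\nu_i$ with $\sum|t_i|\lesssim\|X\|$ and unit vectors $b_i\perp\nu_i$; in the case of a segment we can take $\nu_i\perp\tau$. The antisymmetric field
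$$\Psi(x)=\tfrac12\sum t_i\,(\nu_i\cdot x)^2\,(b_i\otimes\nu_i-\nu_i\otimes b_i)$$
has divergence $Xx$. Let $\chi$ be equal to $1$ within distance $\varrho$ of $S$ and to $0$ beyond distance $2\varrho$, with $|\nabla^l\chi|\lesssim\varrho^{-l}$ for $l\leq2$. On its support $|\nu_i\cdot x|\leq2\varrho$. Hence $v=\dv(\chi\Psi)$ satisfies $\|Dv\|\lesssim\|X\|$, with a constant depending only on $d$. The time-one map $q$ of $v$ preserves the measure, equals $e^X$ near $S$, and satisfies $\|Dq-I\|\lesssim\|X\|$.

In general, join $F_0$ to $F_1$ by a path in $\KK$, or in their common fiber, and cut it into short steps of the above form. Take $q=q_1\circ\cdots\circ q_n$, where $q_i$ realizes the $i$-th step and is supported in a neighborhood of $S$ on which $q_1\circ\cdots\circ q_{i-1}$ is linear. If the steps are short enough, $F_0Dq$ stays in a fixed compact neighborhood of the path.
\end{proof}

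For a map $\phi$ we put $\phi_{x,r}(y)=r^{-1}(\phi(x+ry)-\phi(x))$ and call this a \emph{zoom} of $\phi$. Whenever zooms are involved, maps differing by an additive constant are identified. Let $\Tan(\phi)$ be the set of locally uniform limits of $\phi_{x_n,r_n}$ with $x_n\to0$ and $r_n\to0$. If $\phi\in\GG$, this is a compact subset of $\GG$ for locally uniform convergence, and it is stable under zooms.

\begin{Defin}
A map $\phi\in\GG$ is \emph{$\KK$-rich}, with matrix $A$, if $|\det A|=1$ and $A\circ P\in\Tan(\phi)$ for every pattern $P$ of the class $\KK$.
\end{Defin}

The identity is never rich, since Lemma \ref{lem:geom} provides patterns which are not affine.

Let us fix a sequence $(P_j)_{j\geq1}$ of patterns with base $I$, supported in the unit ball and uniformly dense among such patterns, in which every term is repeated infinitely often. To \emph{insert} $P_j$ in a ball $B(y,r)$ is to use the map $x\mapsto y+rP_j((x-y)/r)$ in this ball.

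\begin{Lemm}\label{lem:U}
Let $\phi\in\GG$ and $|\det A|=1$. If for each $j$ some element of $\Tan(\phi)$ coincides with $A\circ P_j$ in the unit ball, then $\phi$ is $\KK$-rich with matrix $A$. Consequently, the map $U_\KK$ obtained from the identity by inserting $P_j$ in the ball
$$B_j:=B(2^{-j}e_1,2^{-j-3}),\qquad j\geq1,$$
is $\KK$-rich with matrix $I$.
\end{Lemm}

\begin{proof}
By density, the hypothesis holds for every pattern with base $I$ supported in the unit ball. Let $P=F\circ q$ be any pattern, and let $B(0,R)$ contain $\supp q$. By Lemma \ref{lem:geom} and a dilation, there is a pattern $P'$ with base $I$ which equals $F$ on $B(0,R)$. Then $P'\circ q$ has base $I$ and equals $P$ on $B(0,R)$. It is a zoom of a pattern supported in the unit ball, so some element of $\Tan(\phi)$ equals $A\circ P$ on $B(0,R)$. Now let $R\to\infty$.

The balls $B_j$ are disjoint and tend to the origin. So $U_\KK$ belongs to $\GG$, is smooth outside the origin, and has its derivative in $\KK$ there. It satisfies the hypothesis because each $P_j$ is repeated infinitely often.
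\end{proof}

\section{The behavior of rich maps under composition}

In this section $\phi\in\GG$ is $\KK$-rich with matrix $A$, and $h\in\GG$. We look for conditions under which $h\circ\phi$ is rich.

Let $\TT$ be the set of pairs $(f,w)$ which are locally uniform limits of
$$\big(A^{-1}\phi_{x_n,r_n},\ (h\circ\phi)_{x_n,r_n}\big),\qquad x_n\to0,\quad r_n\to0 .$$
This set is compact and stable under simultaneous zooms. If $(f,w)\in\TT$, then $w\in\Tan(h\circ\phi)$, so that $L(w)\leq\Lambda:=L(h)L(\phi)$. Moreover, since $(h\circ\phi)_{x,r}=h_{\phi(x),r}\circ\phi_{x,r}$,
\begin{equation}\label{eq:k}
w=k\circ A\circ f\qquad\text{for some }k\in\GG\text{ with }L(k)\leq L(h).
\end{equation}
We say that $w$ is a \emph{response} to the pattern $P$ on a ball or a cylinder $\Omega$ if $(f,w)\in\TT$ for some $f$ which coincides with $P$ on $\Omega$. Since $\phi$ is rich, every pattern has responses.

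\subsection{Extremal columns}

A \emph{gauge} is a continuous function
$$N:(\R^d\setminus\{0\})\times\R^d\to(0,\infty]$$
which is positively homogeneous of degree one, smooth where it is finite, and finite on the diagonal, and such that each set $\{(\tau,p):|\tau|=1,\ N(\tau,p)\leq t\}$ is a compact set of columns of $\KK$.

Given a gauge, let $\lambda$ be the infimum of the numbers $\lambda'$ such that every pattern $P$ has, on every ball, a response $w$ satisfying in this ball
\begin{equation}\label{eq:good}
|Dw(x)\xi|\leq\lambda'\,N(\xi,DP(x)\xi)\qquad\text{for a.e. $x$ and all }\xi\neq0 .
\end{equation}
Since $L(w)\leq\Lambda$, we have $0<\lambda<\infty$. Condition \eqref{eq:good} is convex in $Dw$. It therefore passes to the limit when $\lambda'$ converges and $w$ and $DP$ converge locally uniformly. In particular the infimum is attained. A response on $\Omega$ is called \emph{good} if it satisfies \eqref{eq:good} in $\Omega$ with $\lambda'=\lambda$.

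For a unit vector $\tau$ we use the cylinder
$$Z_\tau:=\{x:\ |x\cdot\tau|<1,\ |x-(x\cdot\tau)\tau|<1\}.$$

\begin{Lemm}\label{lem:ext}
There is a column $(\tau,p)$, with $|\tau|=1$ and $\mu:=\lambda N(\tau,p)<\infty$, such that every pattern $F\circ q$ with $F\tau=p$ and $\supp q\subset Z_\tau$ has a good response $w$ on $Z_\tau$ with
$$|\av_{Z_\tau}(\partial_\tau w)|\geq\mu .$$
\end{Lemm}

Such a column will be called \emph{extremal}.

\begin{proof}
Suppose that there is none, and let $\Sigma$ be the compact set $\{|\tau|=1,\ N\leq2\Lambda/\lambda\}$.

\emph{Step 1: a uniform margin.} There is $\epsilon\in(0,\lambda/2)$ with the following property. Each $(\tau,p)\in\Sigma$ has a pattern $P_{\tau,p}=F\circ q$, with $F\tau=p$ and $\supp q\subset Z_\tau$, such that
\begin{equation}\label{eq:margin}
|\av_{Z_\tau}(\partial_\tau w)|\leq(\lambda-2\epsilon)N(\tau,p)
\end{equation}
whenever $w$ is a good response on $Z_\tau$ to a pattern $P'$ with $\|DP'-DP_{\tau,p}\|\leq\epsilon$ in $Z_\tau$.

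Indeed, fix $(\tau,p)\in\Sigma$ and a pattern $F\circ q$ which shows that it is not extremal. For nearby columns, use the perturbed patterns $F'\circ q$ described before Lemma \ref{lem:geom}. They have the required property, for some $\epsilon$, in some neighborhood of $(\tau,p)$. Otherwise a limit of responses would be a good response to $F\circ q$ with $|\av_{Z_\tau}(\partial_\tau w)|\geq\lambda N(\tau,p)$. It remains to cover $\Sigma$ by finitely many of these neighborhoods.

\emph{Step 2: finitely many stretched segments.} By the definition of $\lambda$, there are a pattern $f$ and a ball $B$ such that no response to $f$ on $B$ satisfies \eqref{eq:good} with $\lambda'=\lambda-\epsilon$.

Consider $x\in B$ and a unit vector $\tau$ such that $(\tau,p)\in\Sigma$, where $F_0=Df(x)$ and $p=F_0\tau$. Write $P_{\tau,p}=F_1\circ q_1$. Let $\KK_0$ be given by Lemma \ref{lem:geom} for $F_0$, $F_1$ and segments parallel to $\tau$, and enlarge it so that it contains the values of $DP_{\tau,p}$. Choose a ball $O\subset B$ centered at $x$ so small that
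\begin{equation}\label{eq:O}
Df(y)F_0^{-1}H\in\KK,\qquad\|Df(y)F_0^{-1}H-H\|\leq\epsilon\qquad(y\in O,\ H\in\KK_0).
\end{equation}
A \emph{test segment} is a segment $[y,y+t\tau]\subset O$, together with all these data. A map $w$ \emph{stretches} it if
$$|w(y+t\tau)-w(y)|>(\lambda-\epsilon)N(\tau,p)\,t .$$

Every response $w$ to $f$ on $B$ has a point of differentiability $x\in B$ and a unit vector $\tau$ with $|Dw(x)\tau|>(\lambda-\epsilon)N(\tau,Df(x)\tau)$. This column lies in $\Sigma$, so $w$ stretches a test segment. The responses to $f$ on $B$ form a compact set. Hence there are finitely many test segments such that each response stretches one of them. This remains true after small translations of the segments, so we may assume that any two have at most one common point. By the compactness of $\TT$, it also remains true for the responses on $B$ to any pattern which is uniformly close enough to $f$.

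\emph{Step 3: refining the pattern.} Remove very short intervals around the crossing points of the test segments. We are left with disjoint closed pieces, each carrying the data of its segment. Around these pieces choose thin disjoint neighborhoods, contained in the corresponding balls $O$.

In each neighborhood, Lemma \ref{lem:geom} gives a diffeomorphism which is affine near the piece, with linear part $F_0^{-1}F_1$. Inside this affine zone, stack along the piece consecutive translates of $\varrho Z_\tau$, with $\varrho$ very small, which cover it up to a length $2\varrho$. Compose the diffeomorphism on the right with a rescaled copy of $q_1$ in each of these cylinders. Doing so for all the pieces defines a diffeomorphism $q$, and we put $f'=f\circ q$.

By \eqref{eq:O}, $f'$ is a pattern, and the derivative of its zoom on each cylinder is within $\epsilon$ of $DP_{\tau,p}$ in $Z_\tau$. If the neighborhoods are thin, $f'$ is uniformly close to $f$, because $q$ has bounded derivative and moves points by an amount comparable to their width. Let $w$ be a good response to $f'$ on $B$. It stretches some test segment $[y,y+t\tau]$.

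For the stack of cylinders along one piece, the sum of the vectors $2\varrho\,\av(\partial_\tau w)$ is the difference between the averages of $w$ on the two ends of the stack. It thus differs from the increment of $w$ along the piece by $O(\Lambda\varrho)$. If the removed intervals and $\varrho$ were chosen small enough, one of the cylinders along $[y,y+t\tau]$ therefore satisfies
$$|\av(\partial_\tau w)|>(\lambda-2\epsilon)N(\tau,p).$$
The zoom of $w$ on this cylinder contradicts \eqref{eq:margin}.
\end{proof}

\subsection{The role of the measure-preserving property}

The next lemma is the heart of the proof. It says that at an extremal column the gauge cannot depend, to first order, on both $\tau$ and $p$.

\begin{Lemm}\label{lem:dich}
Let $(\tau,p)$ be an extremal column, and put
$$\mu=\lambda N(\tau,p),\qquad\alpha=\lambda\nabla_\tau N(\tau,p),\qquad\pi=\lambda\nabla_pN(\tau,p).$$
\begin{enumerate}
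\item For each $F\in\KK(\tau,p)$ there is a matrix $G=BAF$, with $|\det B|=1$ and $L(B)\leq L(h)$, such that $|G\xi|\leq\lambda N(\xi,F\xi)$ for all $\xi\neq0$, and
$$|G\tau|=\mu,\qquad G^TG\tau=\mu\,(\alpha+F^T\pi).$$
\item Either $\alpha=0$ or $\pi=0$.
\end{enumerate}
\end{Lemm}

\begin{proof}
Fix $F\in\KK(\tau,p)$ and put $\nu=\alpha+F^T\pi$. This is the gradient at $\tau$ of $\xi\mapsto\lambda N(\xi,F\xi)$. By homogeneity, $\nu\cdot\tau=\mu$.

Apply Lemma \ref{lem:ext} to the linear pattern $F$. The response satisfies $|\partial_\tau w|\leq\mu$ a.e. in $Z_\tau$ and has average at least $\mu$ in norm, so equality holds a.e. We take $G=Dw(x)$ at a typical point. It has the form $BAF$ by \eqref{eq:k}. The functions $|G\xi|$ and $\lambda N(\xi,F\xi)$ touch at $\tau$, so they have the same gradient there. This proves (1).

For (2), we test extremality on thin layers orthogonal to $\nu$. Fix $b\perp\nu$ and a nonzero $\chi\in C_c^\infty(Z_\tau)$. Let $s>0$ tend to zero, and put
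$$\delta=s^2,\qquad\theta(x)=\chi(x)\cos(\nu\cdot x/\delta),\qquad v=-\frac{\delta^2}{|\nu|^2}\dv\big(\theta\,(b\otimes\nu-\nu\otimes b)\big).$$
The field $v$ is divergence-free, and
$$v=O(\delta),\qquad Dv=\theta\,b\otimes\nu+O(\delta),\qquad D^2v=O(1/\delta).$$
Along a trajectory of duration $s$, the matrix $Dv$ varies by $O(s)$. The time-$s$ map $q$ of $v$ therefore satisfies
$$Dq=I+s\theta\,b\otimes\nu+O(s^2),$$
and $P=F\circ q$ is a pattern for small $s$. Lemma \ref{lem:ext} gives a good response $w$ and a unit vector $e$ with $\av_{Z_\tau}(e\cdot\partial_\tau w)\geq\mu$.

For $x\in Z_\tau$ write $G=Dw(x)$ and $\Phi_x(\xi)=\lambda N(\xi,DP(x)\xi)$. These functions are uniformly $C^2$ in a fixed neighborhood of $\tau$. With $c=\mu\,\pi\cdot Fb$, we have
$$\Phi_x(\tau)=\mu+cs\theta(x)+O(s^2),\qquad\nabla\Phi_x(\tau)=\nu+O(s).$$
The defect $\sigma(x)=\Phi_x(\tau)-e\cdot G\tau$ is nonnegative and bounded. Since $\int\theta=O(\delta)$, the choice of $e$ gives
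\begin{equation}\label{eq:sigma}
\int_{Z_\tau}\sigma=O(s^2).
\end{equation}
The function $\xi\mapsto\Phi_x(\xi)-e\cdot G\xi$ is nonnegative, uniformly $C^2$, and equal to $\sigma$ at $\tau$. Its gradient there is thus $O(\sqrt\sigma)$, which means
$$G^Te=\nu+O(s+\sqrt\sigma).$$
Also $|G\tau|\leq e\cdot G\tau+\sigma$, so that $G\tau=\mu e+O(s+\sqrt\sigma)$. The vector $Y=G^{-1}e$ therefore satisfies
$$Y=\tau/\mu+O(s+\sqrt\sigma).$$
We multiply these two estimates and use $G^Te\cdot Y=1$ and $\nu\cdot\tau=\mu$:
$$2-\frac{e\cdot G\tau}{\mu}-\nu\cdot Y=(G^Te-\nu)\cdot(Y-\tau/\mu)=O(s^2+\sigma).$$
Hence
\begin{equation}\label{eq:Y}
\nu\cdot Y=1-\frac{cs}{\mu}\,\theta+O(s^2+\sigma).
\end{equation}

Since $w$ preserves the measure, the field $Y$ is divergence-free. Indeed, for $\zeta\in C^\infty_c(Z_\tau)$,
$$\int Y\cdot\nabla\zeta=\int\partial_e(\zeta\circ w^{-1})\circ w=\int\partial_e(\zeta\circ w^{-1})=0 .$$
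Take $\zeta=\delta\chi\sin(\nu\cdot x/\delta)$, for which $\nabla\zeta=\theta\nu+O(\delta)$. By \eqref{eq:sigma} and \eqref{eq:Y},
$$cs\int\theta^2=O(s^2).$$
As $\int\theta^2\to\frac12\int\chi^2>0$, we get $c=0$.

We have proved that $F^T\pi$ is orthogonal to every $b\perp\nu$, that is $F^T\pi=\kappa\,(\alpha+F^T\pi)$ for some real $\kappa$. The scalar product with $\tau$ gives $\kappa=\pi\cdot p/\mu$, which does not depend on $F\in\KK(\tau,p)$. If $\kappa=1$, then $\alpha=0$. If $\kappa\neq1$, then $F^T\pi=\kappa\alpha/(1-\kappa)$ is constant on the fiber. The fiber contains $F+t\,p\otimes\xi=F(I+t\,\tau\otimes\xi)$ for $\xi\perp\tau$ and small $t$. So $\pi\cdot p=0$, whence $\kappa=0$ and $\pi=0$.
\end{proof}

\subsection{Persistence of richness}

\begin{Lemm}\label{lem:pers}
Let $\KK'\subset\KK$ be a class and $C$ an invertible matrix. Let $N_n$ be gauges which converge to $|Cp|$ locally uniformly on the set of columns of $\KK'$. Assume that they have extremal columns $(\tau_n,p_n)$ converging to a column $(\tau,p)$ of $\KK'$. Then $h\circ\phi$ is $\KK'$-rich, with a matrix $BA$ such that $L(B)\leq L(h)$.
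\end{Lemm}

\begin{proof}
Let $\lambda_n$ be the constant associated with $N_n$. Since $\lambda_nN_n(\tau_n,p_n)\leq\Lambda$, we may assume that $\lambda_n\to\lambda$.

\emph{Step 1: $h$ is affine in one direction.} Let $P=F\circ q$ be a pattern of $\KK'$ with $F\tau=p$ and $\supp q\subset Z_\tau$. Apply Lemma \ref{lem:ext} to the patterns $F_n\circ q$, where $F_n\to F$ and $F_n\tau_n=p_n$, and pass to the limit. We obtain a response $w$ to $P$ on $Z_\tau$ with
$$|Dw\,\xi|\leq\lambda|C\,DP\,\xi|\quad\text{a.e. in }Z_\tau,\qquad|\av_{Z_\tau}(\partial_\tau w)|\geq\lambda|Cp| .$$
By \eqref{eq:k}, $w=g\circ P$ in $Z_\tau$, with $g=k\circ A$. The first inequality gives $|\partial_pg|\leq\lambda|Cp|$ a.e. in $P(Z_\tau)=F(Z_\tau)$. Near the boundary of $Z_\tau$ we have $w=g\circ F$, so
$$\av_{Z_\tau}(\partial_\tau w)=\av_{Z_\tau}(\partial_\tau(g\circ F))=\av_{F(Z_\tau)}(\partial_pg).$$
By the strict convexity of the Euclidean ball, $\partial_pg$ is constant in $F(Z_\tau)$.

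\emph{Step 2: the other directions.} Fix $F\in\KK'(\tau,p)$. By Lemma \ref{lem:geom}, there is a pattern $F\circ q$ of $\KK'$, with $\supp q\subset Z_\tau$, which is the identity on a ball $B_0\subset Z_\tau$ centered at $0$. Note that $B_0\subset F(Z_\tau)$. Let $\Gamma$ be an isometric copy of $\mathbb Z^{d-1}$ in $p^\perp$. The balls
$$B\big(2^{-j}(z+p/|p|),\,2^{-j-3}\big),\qquad j\geq1,\ z\in\Gamma,$$
are disjoint. Let $(P_j)$ be the sequence of Lemma \ref{lem:U} for $\KK'$. Insert $P_j$ in all the balls of index $j\leq J$ which are contained in $B_0$, and apply Step 1 to the resulting pattern. This gives maps $g_J=k_J\circ A$. Along a subsequence they converge, up to constants, to a map $g=k\circ A$ with $k\in\GG$, $L(k)\leq L(h)$, and $\partial_pg$ constant in $B_0$.

By Rademacher's theorem, the restriction of $g$ to $p^\perp$ is differentiable at some $y\in B_0\cap p^\perp$. Since $\partial_pg$ is constant, $g$ itself is differentiable at $y$. Its derivative has the form $BA$, with $|\det B|=1$ and $L(B)\leq L(h)$.

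For large $j$, choose a ball $B(y_j,r_j)\subset B_0$ of index $j$ with $|y_j-y|\lesssim r_j$. Then $g_{y_j,r_j}\to BA$ locally uniformly. Zooming the responses on this ball and letting $J\to\infty$, we find an element of $\Tan(h\circ\phi)$ which equals $g_{y_j,r_j}\circ P_j$ in the unit ball. Each $P_j$ is repeated infinitely often, so for each $j$ some element of $\Tan(h\circ\phi)$ equals $BA\circ P_j$ in the unit ball. Lemma \ref{lem:U} concludes the proof.
\end{proof}

\subsection{The optimal threshold}

We now take
$$\KK_L:=\{F\in SL_d(\R):\ L(F)<L\}.$$
This set is connected, by the polar decomposition. To study a fiber, use rotations of the source and of the target to reduce to $\tau=e_1$ and $p=\ell e_1$. Then
$$F=\begin{pmatrix}\ell&v\\0&F'\end{pmatrix},\qquad L^{-1}<\ell<L .$$
Replacing $v$ by $-v$ does not change $\|F\|$ or $\|F^{-1}\|$, and both $F$ and $F^{-1}$ are affine in $v$. So we can shrink $v$ to zero within the fiber. The polar decomposition then deforms $F'$ to $\ell^{-1/(d-1)}I$. Thus $\KK_L$ is a class, and its columns are the pairs with $L^{-1}|\tau|<|p|<L|\tau|$.

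\begin{Prop}\label{prop:main}
If $\phi$ is $\KK_L$-rich and $L(h)<L$, then $h\circ\phi$ is $\KK_L$-rich.
\end{Prop}

\begin{proof}
Put $L'=L(h)$. Since $|\det A|=1$, there is a unit vector $a$ with $|Aa|\leq1$. Fix $T>L'^2\|A\|/|Aa|$, and let $C$ be the linear map with $Ca=a$ and $C=TI$ on $a^\perp$.

\emph{The gauge.} Fix a smooth function $\beta$ on $(1/L,L)$ which tends to $+\infty$ at both ends, with $\beta''>0$ and $\beta(1)=\beta'(1)=0$. For small $\eta>0$ put
$$\gamma(r)=r+\eta\beta(r),\qquad n_0(p)=\frac{|Cp|}{|p|}\,\gamma(|p|),\qquad L^{-1}<|p|<L .$$
The function $\gamma$ has a single critical point $r_\eta<1$, which is its minimum. Since $r_\eta\to1/L$ as $\eta\to0$, we may assume that $L'r_\eta<1$. The minimum $m$ of $n_0$ is attained exactly at $\pm r_\eta a$, and the other critical points of $n_0$ are orthogonal to $a$. Moreover
\begin{equation}\label{eq:sign}
n_0-p\cdot\nabla n_0=\eta\,\frac{|Cp|}{|p|}\,\big(\beta(|p|)-|p|\beta'(|p|)\big)
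\end{equation}
has the sign of $1-|p|$, because $\beta-r\beta'$ is strictly decreasing and vanishes at $1$.

We flatten $n_0$ near its minimum. Choose $0<\delta<\eta$ so small that
\begin{equation}\label{eq:flat}
|p|<1\quad\text{and}\quad L'|Ap|<1\qquad\text{on }\{n_0\leq m+3\delta\}.
\end{equation}
Let $\Theta$ be a smooth function, constant on $(-\infty,m+\delta]$, with $0<\Theta'\leq1$ on $(m+\delta,\infty)$ and $\Theta(t)=t$ for $t\geq m+3\delta$. Then $n=\Theta\circ n_0$ satisfies $n_0\leq n\leq n_0+3\delta$. We define
$$N_\eta(\tau,p)=|\tau|\,n(p/|\tau|)$$
on the columns of $\KK_L$, and $N_\eta=\infty$ elsewhere. This is a gauge, and $N_\eta\to|Cp|$ locally uniformly on the columns as $\eta\to0$. Testing \eqref{eq:good} with the pattern $\id$ and $\xi=a$ gives
\begin{equation}\label{eq:lower}
\lambda\geq|Aa|/L'.
\end{equation}

\emph{The extremal column.} Let $(\tau,p)$ be extremal for $N_\eta$. Here
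$$\pi=\lambda\nabla n(p),\qquad\alpha=\lambda\,(n(p)-p\cdot\nabla n(p))\,\tau .$$
Take $F$ in the fiber and $G=BAF$ as in Lemma \ref{lem:dich}, so that
$$\mu=\lambda n(p)=|G\tau|\leq L'|Ap| .$$
We claim that $\pi\neq0$. Otherwise $p\perp a$ or $n_0(p)\leq m+\delta$.

If $p\perp a$, then $n(p)\geq T|p|$, so $\lambda\leq L'\|A\|/T$. This contradicts \eqref{eq:lower} and the choice of $T$.

If $n_0(p)\leq m+\delta$, all the derivatives of $n$ vanish at $p$. Hence
$$|G\xi|\leq\lambda N_\eta(\xi,F\xi)=\mu|\xi|+O(|\xi-\tau|^3).$$
The quadratic form $\mu^2|\xi|^2-|G\xi|^2$ vanishes at $\tau$ and is bounded below near $\tau$ by $-O(|\xi-\tau|^3)$. It is therefore nonnegative. As $|\det G|=1$, this gives $\mu\geq\|G\|\geq1$, whereas $\mu\leq L'|Ap|<1$ by \eqref{eq:flat}. The claim is proved.

By Lemma \ref{lem:dich}, $\alpha=0$. On the set \eqref{eq:flat} we have $p\cdot\nabla n_0<n_0$ by \eqref{eq:sign}, hence $p\cdot\nabla n<n$. So $p$ lies outside this set, where $n=n_0$, and \eqref{eq:sign} gives $|p|=1$. Along a sequence $\eta\to0$, the extremal columns thus converge to a column of $\KK_L$. Lemma \ref{lem:pers} applies with $\KK'=\KK_L$.
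\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $U=U_{\KK_L}$. If $U=h_1\circ\cdots\circ h_n$ with $L(h_i)<L$ for all $i$, then $n$ applications of Proposition \ref{prop:main} show that $h_n^{-1}\circ\cdots\circ h_1^{-1}\circ U=\id$ is $\KK_L$-rich. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\GG_L$ be the subgroup generated by the maps $h\in\GG$ with $L(h)<L$. By Theorem \ref{thm:main} it does not contain $U_{\KK_L}$, which gives the first statement. Its right cosets are open, so $\GG_L$ is open and closed. It contains $U_{\KK_{L'}}$ for every $1<L'<L$. Hence the maps $U_{\KK_L}$, $L>1$, lie in distinct components, and $U_{\KK_L}$ is within distance $\log L$ of the identity.
\end{proof}

\begin{rema}\label{rem}
About each factor $h$ we have only used that its blow-ups $k$ at one point preserve the measure and have constant less than $L$. If $h$ is any bi-Lipschitz map with continuous Jacobian determinant, the blow-ups at this point of a suitable multiple of $h$ preserve the measure and have constant at most $L(h)^2$. So $U$ is not a finite composition of bi-Lipschitz maps with continuous Jacobians and constants less than $\sqrt L$ either.
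\end{rema}

\section{Application to incompressible flows}

The class $\KK_L$ contains all the rotations, so $U_{\KK_L}$ is not $C^1$-close to the identity. To prove Theorem \ref{thm:flow} we use instead
$$\BB_r:=\{F\in SL_d(\R):\ |F-I|_{\rm HS}<r\},$$
where $|\cdot|_{\rm HS}$ is the Hilbert--Schmidt norm. We shall lose a little of the radius at each composition, but the loss will be quadratic in the size of the factor.

Let us first describe the fibers. Take $\tau=e_1$ and $p$ close to $\tau$. Near $I$, the set $\{F\in SL_d(\R):F\tau=p\}$ is a graph: the entry $F_{22}$ is a smooth function of the remaining free entries, with bounded derivatives. In these coordinates $|F-I|_{\rm HS}^2$ is uniformly convex near $I$. The same holds on $SL_d(\R)$ itself. Consequently there is $r_0=r_0(d)\in(0,1/2)$ such that $\BB_r$ is a class for $r\leq r_0$, and such that
$$m(\tau,p):=\min\{|F-I|_{\rm HS}^2:\ F\in SL_d(\R),\ F\tau=p\}$$
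is smooth on the columns of $\BB_{r_0}$. The function $m$ is homogeneous of degree zero and invariant under simultaneous rotations. It vanishes for $p=\tau$ and satisfies $m\geq|p-\tau|^2/|\tau|^2$. So $m(\cdot,p)$ has a nondegenerate minimum at $p$. After decreasing $r_0$, we therefore have $\nabla_\tau m(\tau,p)=0$ only if $p=\tau$.

\begin{Prop}\label{prop:small}
There is $C_0=C_0(d)$ with the following property. Let $r\leq r_0$, and let $\phi$ be $\BB_r$-rich with a matrix $A$ such that $L(A)\leq M$. Let $h\in\GG$ satisfy $L(h)\leq e^\epsilon$, with $0<\epsilon\leq1$. If
$$\rho^2:=r^2-C_0M^8\epsilon^2>0,$$
then $h\circ\phi$ is $\BB_\rho$-rich, with a matrix $BA$ such that $L(B)\leq e^\epsilon$.
\end{Prop}

\begin{proof}
We work in the class $\BB_r$ with the gauge
$$N_\eta(\tau,p)=|Ap|\left(1+\eta\,\frac{m(\tau,p)}{\rho^2-m(\tau,p)}\right)$$
on the columns of $\BB_\rho$, and $N_\eta=\infty$ elsewhere. Let $(\tau,p)$ be an extremal column, so that $m(\tau,p)<\rho^2$.

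Suppose that $\pi=0$. By Lemma \ref{lem:dich}(1), for every $F\in\BB_r(\tau,p)$,
$$\mu\alpha=F^TA^TB^TBAp=F^TA^TAp+O(M^2\epsilon),$$
since $\|B^TB-I\|\lesssim\epsilon$. Let $F_0$ realize the minimum $m(\tau,p)$. For a unit vector $\xi\perp\tau$, put $F_t=F_0+t\,p\otimes\xi$. These matrices have determinant one and send $\tau$ to $p$, so by minimality
$$|F_t-I|_{\rm HS}^2=m(\tau,p)+t^2|p|^2 .$$
Thus $F_t\in\BB_r(\tau,p)$ for $t=\sqrt{r^2-\rho^2}/|p|$. Comparing $F_t$ and $F_0$ gives $t\,|Ap|^2\lesssim M^2\epsilon$, that is $\sqrt{r^2-\rho^2}\lesssim M^4\epsilon$. This is false if $C_0$ is large enough.

By Lemma \ref{lem:dich}(2), $\alpha=0$. Hence $\nabla_\tau m=0$ and $p=\tau$. We let $\eta\to0$ along a sequence and apply Lemma \ref{lem:pers} with $\KK'=\BB_\rho$ and $C=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Fix $V>0$ and $r\leq\min(\delta,r_0)$. Choose an integer $n\geq V$ with $C_0e^{8V}V^2/n<r^2$. Let $\mathcal F$ be the set of products $h_1\circ\cdots\circ h_n$ with $h_i\in\GG$ and $L(h_i)\leq e^{V/n}$.

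By the Arzel\`a--Ascoli theorem, $\mathcal F$ is compact up to translations. It contains the time-one map of every divergence-free field with $V(u)\leq V$. To see this, cut $[0,1]$ into $n$ intervals which contribute equally to $V(u)$, and apply \eqref{eq:gronwall} on each of them.

The map $U=U_{\BB_r}$ does not belong to $\mathcal F$. Otherwise we apply Proposition \ref{prop:small} $n$ times, with $M=e^V$ and $\epsilon=V/n$, to the inverses of its factors. The square of the radius decreases in total by $C_0e^{8V}V^2/n<r^2$. So the identity would be $\BB_\rho$-rich for some $\rho>0$, which is impossible.

Let $U_J$ be the smooth map obtained by inserting only $P_1,\dots,P_J$ in the construction of $U$. It is supported in the unit ball, $\|DU_J-I\|\leq r$, and $U_J\to U$ uniformly. By compactness, there is $J$ such that no element of $\mathcal F$ coincides with $U_J$ on $B(0,J)$. This proves (1).

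For (2), apply the same argument with $V=j$ and $r=\min(\delta,r_0,1/j)$. We obtain smooth maps $\psi_j\in\GG$, supported in the unit ball, and radii $R_j\geq1$ with two properties:
\begin{itemize}
\item $\|D\psi_j-I\|_{L^\infty}\leq\min(\delta,1/j)$;
\item no time-one map of a divergence-free field with $V(u)\leq j$ coincides with $\psi_j$ on $B(0,R_j)$.
\end{itemize}
Let $\phi$ be the identity outside the balls $B_j$ of Lemma \ref{lem:U}. In $B_j$, let it be the conjugate of $\psi_j$ by the translation and dilation which send $B(0,R_j)$ onto $B_j$. Then $\phi$ preserves the measure and $D\phi\to I$ at the origin, so $\phi$ is a $C^1$ diffeomorphism. Conjugating a flow by a translation and a dilation does not change $V(u)$. Any divergence-free field with time-one map $\phi$ would therefore satisfy $V(u)>j$ for every $j$.
\end{proof}

\begin{rema}
Inequality \eqref{eq:gronwall} remains true when $\nabla u$ is replaced by its symmetric part, and this inequality is all that we used about $V(u)$. So Theorem \ref{thm:flow}(1) also holds for the time integral of the maximal rate of strain. In particular, the obstruction is different from the winding of planar spirals, which can be produced with a small strain.
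\end{rema}

\end{document}
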